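\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\img}{\operatorname{IMG}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\KC}{\mathcal{K}}

\begin{document}

\title[Exponential growth by lifting loops]{Exponential growth of iterated
monodromy groups by lifting loops along an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hlushchanka and Meyer found a postcritically-finite rational map whose Julia
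set is the whole sphere and whose iterated monodromy group has exponential
growth. We give a short proof for the same map, using only path lifting. A word
in suitable loops is lifted along an invariant interval. The lift is straight
except at a fixed endpoint, where it records one letter of the word, and each
letter is recorded by some lift. The same argument yields their general
criterion under weaker hypotheses, and their results on Sierpi\'nski carpets,
non-renormalizable polynomials, and obstructed maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A loop that avoids the postcritical set of a rational map $f$ permutes the
iterated preimages of its basepoint. These permutations form the \emph{iterated
monodromy group} $\img(f)$, see \cite{Nekra}. It is finitely generated when $f$
is postcritically-finite, and one would like to read off its growth from the
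dynamics of $f$.

The first answers concerned polynomials. Bux and P\'erez showed that
$\img(z^2+i)$ has intermediate growth \cite{BP}, while $\img(z^2-1)$ has
exponential growth by work of Grigorchuk and \.Zuk \cite{GZ}. Nekrashevych
extended the latter result to all postcritically-finite polynomials with two
bounded Fatou components whose closures meet \cite{NekraIMG}. Hlushchanka and
Meyer \cite{HM} then showed that exponential growth needs no Fatou components at
all.

\begin{theorem}
\label{thm:sphere}
There is a postcritically-finite rational map $f$ such that $\JC_f=\CDach$ and
$\img(f)$ has exponential growth.
\end{theorem}

They give two proofs, and we know of no later simplification. The first
\cite[Sections 4 and 5]{HM} describes the action of $\img(f)$ on a sequence of
tilings of the sphere, analyzes the flowers of tiles along an invariant
interval, and follows tiles along three preimages of this interval. The second
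\cite[Appendix A.2]{HM} starts from the wreath recursion of the group, computes
the recursions of four products, and separates words by induction on their
length.

The purpose of this paper is to give a simpler proof. From \cite{HM} we keep the
map, its invariant interval, the generators of the free semigroup, and the use
of a critical point of local degree $3$. The new ingredient is
formula~\eqref{eq:key}, which recovers the $j$-th letter of a word directly from
one of its lifts. This lift runs straight down the interval, winds around the
fixed endpoint as often as the $j$-th letter prescribes, and runs straight back.
The idea is that of the usual proof of exponential growth for the lamplighter
group, where the $j$-th letter is read off from the $j$-th lamp. No tilings,
wreath recursions, or relations in the group are needed, and there is no
induction on words. The entire proof is contained in Sections~\ref{sec:f1}
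and~\ref{sec:growth}.

The argument applies with only notational changes to Thurston maps with a
suitable invariant arc. This gives Theorem~\ref{thm:criterion}, which contains
the general criterion \cite[Theorem 6.3]{HM}. We use it to prove the other three
theorems in the introduction of \cite{HM}.

\begin{theorem}
\label{thm:carpet}
There is a postcritically-finite rational map $R$ such that $\JC_R$ is a
Sierpi\'nski carpet and $\img(R)$ has exponential growth.
\end{theorem}

\begin{theorem}
\label{thm:poly}
There is a non-renormalizable postcritically-finite polynomial $P$ such that
$\JC_P$ is a dendrite, all finite postcritical points are leaves of $\JC_P$, and
$\img(P)$ has exponential growth.
\end{theorem}

\begin{theorem}
\label{thm:obstructed}
There is an obstructed Thurston map $g$ such that $\img(g)$ has exponential
growth.
\end{theorem}

The polynomial $P$ is the one from \cite{HM}. For Theorems~\ref{thm:carpet}
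and~\ref{thm:obstructed} we use different examples, given by formulas. None of
our proofs relies on a result of \cite{HM}.

Section~\ref{sec:background} fixes terminology and lists the standard facts that
we use. In Section~\ref{sec:f1} we describe the map for
Theorem~\ref{thm:sphere}, and in Section~\ref{sec:growth} we prove that theorem.
Section~\ref{sec:criterion} contains the criterion. In
Sections~\ref{sec:carpet}, \ref{sec:poly}, and~\ref{sec:obstructed} we apply it
to prove Theorems~\ref{thm:carpet}, \ref{thm:poly}, and~\ref{thm:obstructed}.

\subsection{Notation}
We write $f^n$ for the $n$-th iterate of $f$, $\deg(f,v)$ for its local degree
at $v$, and $\JC_f$ for its Julia set. Paths are multiplied from left to right.
If $x$ and $y$ lie on a given arc, then $[x,y]$ is the path along this arc from
$x$ to $y$. The numbering of results in \cite{HM} is that of the arXiv version.

\section{Background}
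\label{sec:background}

\subsection{Thurston maps}
A \emph{Thurston map} is an orientation-preserving branched covering
$g\colon S^2\to S^2$ of degree at least $2$ whose \emph{postcritical set}
$\post(g)$, the union of the forward orbits of the critical values, is finite.
It is \emph{obstructed} if it is not Thurston equivalent to a rational map. We
refer to \cite{BM} for details.

Let $D$ be a closed Jordan domain that meets $\post(g)$ in a single point $p$,
which lies in its interior. Fix a \emph{radius} of $D$, meaning an arc from $p$
through the interior of $D$ to a point $t\in\partial D$, and view $\partial D$
as a loop at $t$. For $v\in g^{-n}(p)$ let $V$ be the component of $g^{-n}(D)$
that contains $v$, and let $d=\deg(g^n,v)$. By the classification of coverings
of a punctured disk, $g^n\colon V\to D$ is, up to homeomorphisms, the map
$z\mapsto z^d$ on the closed unit disk. Since $\post(g)$ is forward invariant,
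we have the following.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $V$ is a closed Jordan domain and $V\cap\post(g)\subset\{v\}$.
\item\label{D2} The radius of $D$ lifts to $d$ radii of $V$. The lift of
$(\partial D)^e$ that starts at the end of one of them runs along $\partial V$
to the end of the radius $e$ places further in the cyclic order.
\end{enumerate}

\subsection{The iterated monodromy group}
All paths and homotopies will be in $S^2\setminus\post(g)$, and homotopies fix
endpoints. Two loops at a basepoint $t$ represent the same element of $\img(g)$
if, for every $n$, their $g^n$-lifts with a common initial point have a common
endpoint. Thus $\img(g)$ is the quotient of $\pi_1(S^2\setminus\post(g),t)$ by
the kernel of its action on $\bigsqcup_n g^{-n}(t)$.

A finitely generated group has \emph{exponential growth} if the number of
elements of word length at most $N$ grows exponentially in $N$. This is the case
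if the group contains a free semigroup of rank at least $2$.

\subsection{Julia sets and polynomial-like maps}
The facts below serve only to identify the examples. Let $f$ be a
postcritically-finite rational map.

\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} The Fatou set of $f$ is the union of the basins of the cycles
that contain a critical point \cite[\S\S14, 16]{Milnor}.
\item\label{J2} If the Fatou set is non-empty, then it is dense, and for each
$\varepsilon>0$ only finitely many of its components have spherical diameter
greater than $\varepsilon$ \cite[\S\S4, 19]{Milnor}.
\item\label{J3} If $f$ is a polynomial without finite periodic critical points,
then $\JC_f$ is a dendrite \cite[\S11.2]{Beardon}.
\end{enumerate}

A \emph{polynomial-like map} is a proper holomorphic map $U\to V$ of degree
$\delta\ge2$ between conformal disks with $U\Subset V$. Its \emph{filled Julia
set} $\KC$ consists of the points whose orbits stay in $U$. By \cite{DH85}, the
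set $\KC$ is connected if and only if it contains all critical points of the
map, and near $\KC$ the map is topologically conjugate to a polynomial of degree
$\delta$ near its filled Julia set (the straightening theorem).

\section{The map $f_1$}
\label{sec:f1}

The map of \cite[Section 3]{HM} is
\begin{equation}
\label{eq:f1}
f_1(z)=1+\frac{27\,(z^2-1)}{32\,z^2\,(z^2-\frac98)^2}
      =-1+\frac{2\,(z^2-\frac34)^3}{z^2\,(z^2-\frac98)^2}.
\end{equation}
With $u=\sqrt{9/8}$ and $c=\sqrt{3/4}$, these expressions show that
\[
0,\pm u\xrightarrow{\ 2:1\ }\infty\xrightarrow{\ 4:1\ }1,
\qquad
\pm c\xrightarrow{\ 3:1\ }-1\longrightarrow1\longrightarrow1 .
\]
This accounts for all ten critical points of a map of degree $6$, counted with
multiplicity. So $\post(f_1)=\{-1,1,\infty\}$, no critical point is periodic,
and $\JC_{f_1}=\CDach$ by \ref{J1}. Let $E=[1,\infty]$.

\begin{lemma}
\label{lem:fold}
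Let $n\in\N$. There are points $1=v_0<v_1<\dots<v_{2^n}=\infty$ such that
$f_1^n$ maps each $[v_{i-1},v_i]$ homeomorphically onto $E$. For $0<i<2^n$,
\begin{alignat*}{3}
f_1^n(v_i)&=\infty &\quad\text{and}\quad \deg(f_1^n,v_i)&=2
 &\quad&\text{if $i$ is odd,}\\
f_1^n(v_i)&=1 &\quad\text{and}\quad \deg(f_1^n,v_i)&=8
 &\quad&\text{if $i$ is even.}
\end{alignat*}
\end{lemma}

\begin{proof}
By \eqref{eq:f1} we have $f_1(E)\subset E$, and $u$ is the only critical point
in $(1,\infty)$. So $f_1$ maps both $[1,u]$ and $[u,\infty]$ homeomorphically
onto $E$, fixing $1$. This gives the points $v_i$ and their images. For
$0<i<2^n$ the orbit of $v_i$ consists of non-critical points followed by
$u,\infty,1,1,\dots$. Hence the local degree is $2$ on arrival at $\infty$, and
$2\cdot4$ from then on.
\end{proof}

\section{Exponential growth of $\img(f_1)$}
\label{sec:growth}

Take the basepoint $t=2$. The disks $\{|z|\ge2\}\subset\CDach$ and
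$\{|z-1|\le1\}$ contain one postcritical point each, and meet $E$ in the radii
$[\infty,t]$ and $[1,t]$. Let $a$ and $b$, respectively, be their positively
oriented boundaries, viewed as loops at $t$.

Fix $n\in\N$. Let $t_i$ be the $f_1^n$-preimage of $t$ in $(v_{i-1},v_i)$. Let
$V_i$ be the component containing $v_i$ of the $f_1^n$-preimage of the disk
centered at $f_1^n(v_i)$. As $1$ is not critical, $f_1^n$ is a homeomorphism on
$V_0$. So $\gamma=\partial V_0$ is a loop at $t_1$, and \emph{the lift of $b^e$
from $t_1$ is $\gamma^e$}. At the other $v_i$ the lifts are straight.

\begin{lemma}
\label{lem:straight}
Let $0<i<2^n$ and let $e$ be an odd multiple of $4$. The $f_1^n$-lift of $a$
(for odd $i$) or of $b^e$ (for even $i$) from either end of $[t_i,t_{i+1}]$ is
homotopic to this segment, traversed from that end.
\end{lemma}

\begin{proof}
Let $d=\deg(f_1^n,v_i)$. Since $f_1^n$ is holomorphic, the $d$ radii of $V_i$
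leave $v_i$ at equal angles. Two of them are $[v_i,t_i]$ and $[v_i,t_{i+1}]$.
These are opposite, so they are $d/2$ places apart, and $d/2$ is $1$ for odd $i$
and $4$ for even $i$. By \ref{D2} the lift runs from one end of $[t_i,t_{i+1}]$
to the other. By \ref{D1} both paths lie in the disk $V_i$, which contains no
postcritical point.
\end{proof}

Thus $a$ and $b^e$ move along $E$ as follows:
\[
\gamma^e\circlearrowright t_1
\overset{a}{\longleftrightarrow}t_2
\overset{b^e}{\longleftrightarrow}t_3
\overset{a}{\longleftrightarrow}t_4
\overset{b^e}{\longleftrightarrow}t_5
\overset{a}{\longleftrightarrow}\cdots .
\]

\begin{prop}
\label{prop:free}
The elements $b^4a$, $b^{12}a$, $b^{20}a$ freely generate a free semigroup in
$\img(f_1)$.
\end{prop}

\begin{proof}
Consider a word $w=(b^{e_1}a)\cdots(b^{e_N}a)$ with $e_j\in\{4,12,20\}$. Choose
$n$ with $2^n\ge2N$, let $1\le j\le N$, and lift $w$ by $f_1^n$ from $t_{2j-1}$.
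Each of the first $j-1$ factors moves two steps to the left, which brings us to
$t_1$. The $j$-th factor traverses $\gamma^{e_j}$ and moves to $t_2$. Each
remaining factor moves two steps to the right. So the lift is homotopic to
\begin{equation}
\label{eq:key}
[t_{2j-1},t_1]\cdot\gamma^{e_j}\cdot[t_1,t_{2(N-j+1)}].
\end{equation}

We show that the element of $\img(f_1)$ represented by $w$ determines $N$ and
all $e_j$. For every large $n$ it determines the endpoint $t_{2N}$ of the lift
from $t_1$, and hence $N$. It also determines the endpoints of all
$f_1^2$-lifts of \eqref{eq:key}, since these are endpoints of
$f_1^{n+2}$-lifts of $w$. The two segments in \eqref{eq:key} depend only on $j$
and $N$, and lifting them gives bijections between fibers of $f_1^2$. So the
element determines the permutation of $f_1^{-2}(t_1)$ induced by $\gamma^{e_j}$.

Now $f_1^2(c)=1$ and $\deg(f_1^2,c)=3$. By \ref{D2}, applied to the disk $V_0$,
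the permutation induced by $\gamma$ has a cycle of length $3$. Hence $e_j$ is
determined modulo $3$, and $4$, $12$, $20$ are distinct modulo $3$.
\end{proof}

This proves Theorem~\ref{thm:sphere}. Up to conjugation,
Proposition~\ref{prop:free} is \cite[Lemma 5.4]{HM}.

\section{A criterion for exponential growth}
\label{sec:criterion}

Let $g$ be a Thurston map. Let $E\subset S^2$ be an arc with endpoints $p$ and
$q$ such that $E\cap\post(g)=\{p,q\}$, and assume that
\begin{enumerate}[label=(\Alph*),series=conds]
\item\label{A} $g(E)=E$, $g(p)=p$, and $g$ is not injective on $E$.
\end{enumerate}
Suppose $v\in E\setminus\{p,q\}$ and $g^n(v)\in\{p,q\}$. Near $v$ the set
$g^{-n}(E)$ consists of $\deg(g^n,v)$ cyclically ordered arcs issuing from $v$,
which we call \emph{prongs}. Two of them lie in $E$. We further assume that
there are $k,l\in\N$ with the following properties.
\begin{enumerate}[label=(\Alph*),resume=conds]
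\item\label{B} For all such $n$ and $v$, the two prongs in $E$ are interchanged
by the cyclic shift through $k$ places if $g^n(v)=p$, and through $l$ places if
$g^n(v)=q$.
\item\label{C} There are $r\in\N$ and $c\in g^{-r}(p)$ such that $\deg(g^r,c)$
does not divide $2k$.
\end{enumerate}

\begin{theorem}
\label{thm:criterion}
If \ref{A}--\ref{C} hold, then $\img(g)$ contains a free semigroup of rank $2$.
In particular, it has exponential growth.
\end{theorem}

\begin{proof}
By the Schoenflies theorem we may assume that $E$ is a straight segment. Fix $t$
in its interior. Choose thin closed Jordan domains that contain one postcritical
point each and meet $E$ in the radii $[q,t]$ and $[p,t]$. Let $a$ and $b$,
respectively, be their boundary loops.

The interior of $E$ contains no critical value of $g^n$, and $g^n$ maps
$\{p,q\}$ into itself. So the preimages of $p$ and $q$ in $E$, listed in order
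as $p=v_0,v_1,\dots$, cut $E$ into arcs that $g^n$ maps homeomorphically onto
$E$. By \ref{A} there are at least $2^n$ such arcs, and $g^n(v_i)=p$ exactly for
even $i$.

The point $p$ is not critical. Indeed, take $v\in E\setminus\{p,q\}$ with
$g^2(v)=p$. By \ref{B}, the number $\deg(g^{2+m},v)=\deg(g^2,v)\deg(g,p)^m$
divides $2k$ for all $m$.

Define $t_i$, $V_i$, and $\gamma$ as in Section~\ref{sec:growth}. Again $b^e$
lifts from $t_1$ to $\gamma^e$. For $0<i<2^n$ the prongs at $v_i$ are initial
pieces of the radii of $V_i$. So by \ref{B} and \ref{D2}, the lift of $a^l$ (for
odd $i$) or of $b^{\pm k}$ (for even $i$) from either end of $[t_i,t_{i+1}]$
ends at the other. By \ref{D1} it is homotopic to this segment. Therefore
\eqref{eq:key} describes the lifts of the words
$(b^{e_1}a^l)\cdots(b^{e_N}a^l)$ with $e_j=\pm k$.

As in the proof of Proposition~\ref{prop:free}, the element of $\img(g)$
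represented by such a word determines $N$ and the permutations of $g^{-r}(t_1)$
induced by the $\gamma^{e_j}$. By \ref{C} and \ref{D2}, the loops $\gamma^k$ and
$\gamma^{-k}$ induce different permutations. Hence $b^ka^l$ and $b^{-k}a^l$
freely generate a free semigroup.
\end{proof}

\begin{remark}
Theorem~\ref{thm:criterion} contains \cite[Theorem 6.3]{HM}. Conditions (a) and
(b) there give \ref{A}. Conditions (c) and (d) say that the number of prongs is
a constant $k_p$ over $p$ and a constant $k_q$ over $q$, and that the two prongs
in $E$ are opposite. This gives \ref{B} with $k=k_p/2$ and $l=k_q/2$, and then
(e) is \ref{C}. In \ref{B} the number of prongs may vary.
\end{remark}

The remaining examples all come from the following special case.

\begin{cor}
\label{cor:unimodal}
Let $g$ be a real postcritically-finite rational map, and let $E\subset\R$ be an
interval with endpoints $p,q$ such that $g(E)=E$ and $E\cap\post(g)=\{p,q\}$.
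Suppose that $E$ contains exactly one critical point $u$, that
\[
u\xrightarrow{\ 4:1\ }q\longrightarrow p\longrightarrow p,
\]
and that $g$ has local degree $3$ at some preimage of $p$. Then \ref{A}--\ref{C}
hold with $k=l=2$, so $\img(g)$ has exponential growth.
\end{cor}

\begin{proof}
The map $g$ sends $[p,u]$ and $[u,q]$ homeomorphically onto $E$, so \ref{A}
holds. An orbit that starts in the interior of $E$ and reaches $\{p,q\}$ passes
through $u$ exactly once. So there are always four prongs. They meet at right
angles, and the two in $E$ are opposite, which gives \ref{B}. Finally,
$3\nmid4$ gives \ref{C}.
\end{proof}

\section{A Sierpi\'nski carpet rational map}
\label{sec:carpet}

We start from the classical tetrahedral map
\begin{equation}
\label{eq:h}
h(x)=\frac{x(x+8)^3}{64(x-1)^3}=1+\frac{(x^2-20x-8)^2}{64(x-1)^3}.
\end{equation}
Its critical points are $-8$ and $1$, of local degree $3$, and
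$x_\pm=10\pm6\sqrt3$, of local degree $2$. Its critical values are $0$,
$\infty$, and $1$. It maps $[x_-,0]$ homeomorphically onto $[0,1]$. Define
\[
R=h\circ L,\qquad\text{where } L(z)=4x_-\,z(1-z).
\]
The critical values of $L$ are $x_-$ and $\infty$, and $L([0,1])=[x_-,0]$. Hence
$\post(R)=\{0,1,\infty\}$, and $\infty$ is the only periodic critical point. The
only critical point in the invariant interval $[0,1]$ is $1/2$, with
\[
1/2\xrightarrow{\ 4:1\ }1\longrightarrow0\longrightarrow0 .
\]
The two points of $L^{-1}(-8)$ are mapped to $0$ with local degree $3$. By
Corollary~\ref{cor:unimodal}, $\img(R)$ has exponential growth.

To complete the proof of Theorem~\ref{thm:carpet} we identify the Julia set. The
method is standard, compare the appendix of \cite{MT}.

\begin{lemma}
The set $\JC_R$ is a Sierpi\'nski carpet.
\end{lemma}

\begin{proof}
The graph $h^{-1}([0,1])$ has four edges. Its vertices $0,x_-,-8,x_+$ have
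valence $1,2,3,2$. By \eqref{eq:h} it meets the real line in
$[-8,0]\cup\{x_+\}$. So two of its edges are $[-8,x_-]$ and $[x_-,0]$, and the
other two are complex conjugate arcs from $-8$ to $x_+$. These two form a Jordan
curve that separates $(-8,x_+)$ from $\infty$. Let $W_0$ be its complementary
component containing $\infty$.

The only pole of $h$ in $W_0$ is the simple pole $\infty$. So $h$ maps $W_0$
conformally onto $\Omega=\CDach\setminus[0,1]$. Since $\overline{W_0}$ misses
$[x_-,0]$, the set $W=L^{-1}(W_0)$ is a Jordan domain with $W\Subset\Omega$.
Thus $R\colon W\to\Omega$ is polynomial-like of degree $2$, with fixed critical
point $\infty$. By the straightening theorem it is conjugate to $z^2$ near its
filled Julia set. This set is therefore the closure of a Jordan domain $U$,
where $U$ lies in the basin of $\infty$ and $\partial U$ is disjoint from that
basin. So $U$ is the Fatou component of $\infty$, and
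$\overline U\cap\post(R)=\{\infty\}$.

By \ref{J1}, any two Fatou components are components of $R^{-n}(U)$ for a common
$n$. By \ref{D1} with $D=\overline U$, they are Jordan domains with disjoint
closures. By \ref{J2} the Fatou components have dense union and diameters
tending to $0$. The complement of such a family of Jordan domains is a
Sierpi\'nski carpet by Whyburn's theorem \cite{Why}.
\end{proof}

\section{A non-renormalizable polynomial}
\label{sec:poly}

The polynomial of \cite[Section 9]{HM} is
\[
P(z)=\tfrac2{27}(z^2+3)^3(z^2-1)+1,
\qquad
P'(z)=\tfrac{16}{27}z^3(z^2+3)^2 .
\]
Its finite critical points are mapped as follows:
\[
0\xrightarrow{\ 4:1\ }-1\longrightarrow1\longrightarrow1,
\qquad
\pm i\sqrt3\xrightarrow{\ 3:1\ }1 .
\]
Corollary~\ref{cor:unimodal} applies with $E=[-1,1]$ and $p=1$, so $\img(P)$ has
exponential growth. By \ref{J3}, $\JC_P$ is a dendrite.

The next two lemmas finish the proof of Theorem~\ref{thm:poly}. Their proofs are
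condensed variants of those in \cite[Sections 9 and 10]{HM}. Both use the
following consequence of the Riemann--Hurwitz formula: a simply connected domain
in $\C$ that contains all finite critical values of a polynomial has connected
preimage.

\begin{lemma}
Each $x\in\{-1,1\}$ is a leaf of $\JC_P$, that is, $\JC_P\setminus\{x\}$ is
connected.
\end{lemma}

\begin{proof}
The graph $T_n=P^{-n}(E)$ is connected, because arbitrarily small neighborhoods
of $E$ have connected preimage. The vertex $x$ has valence $\deg(P^n,x)=1$, so
$T_n\setminus\{x\}$ is connected too. The $T_n$ increase with $n$. They consist
of points with bounded orbit, so they lie in $\JC_P$ by \ref{J1}. Their union is
dense in $\JC_P$, as it contains all iterated preimages of $1$. Thus
$\JC_P\setminus\{x\}$ has a dense connected subset.
\end{proof}

As in \cite{HM}, we call $P$ \emph{renormalizable} if some iterate has a
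polynomial-like restriction $P^n\colon U\to V$ with connected filled Julia set
and degree $2\le\delta<(\deg P)^n$.

\begin{lemma}
The polynomial $P$ is not renormalizable.
\end{lemma}

\begin{proof}
Let $P^n\colon U\to V$ be polynomial-like of degree $\delta\ge2$ with connected
filled Julia set $\KC$. It has a critical point. This point lies in $\KC$ and
its orbit lands on $1$, so $1\in\KC\subset U$.

Suppose that $-1\notin V$. Then $1$ is the only critical value of
$P^n\colon U\to V$. By the Riemann--Hurwitz formula it has a single preimage in
$U$, of local degree $\delta$. But $1$ itself is a non-critical preimage, a
contradiction. So $V$ contains both $-1$ and $1$, and $P^{-n}(V)$ is connected.
By properness $U=P^{-n}(V)$, and hence $\delta=(\deg P)^n$.
\end{proof}

\section{An obstructed map}
\label{sec:obstructed}

We use the following case of Thurston's theorem \cite{DH93}. Let $g$ be a
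Thurston map with four postcritical points and a critical point of local degree
greater than $2$, so that its orbifold is hyperbolic. Let $\sigma$ be a Jordan
curve with two postcritical points on each side. If some component of
$g^{-1}(\sigma)$ is isotopic to $\sigma$ rel.\ $\post(g)$ and is mapped with
degree $1$, then $g$ is obstructed. Such a curve is called a \emph{Levy cycle}.
It is well known that Levy cycles arise when a polynomial is mated with its
complex conjugate, see \cite{Tan}.

\begin{proof}[Proof of Theorem~\ref{thm:obstructed}]
Compactify $\C$ by a circle of directions $\theta$ at infinity. The polynomial
$P$ extends to this circle by $\theta\mapsto8\theta$. Glue two copies of the
resulting closed disk by $\theta\sim-\theta$, and let $g$ act as $P$ on each
copy. This is the formal mating of $P$ with itself. It is a Thurston map whose
postcritical set consists of the two copies of $\{-1,1\}$. Conditions
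\ref{A}--\ref{C} hold for the first copy of $[-1,1]$, because they hold for $P$.
So $\img(g)$ has exponential growth.

The two copies of the ray $[1,+\infty]$ form an arc $I$ that joins the two
copies of $1$. It contains no critical point, and $g$ maps it homeomorphically
onto itself. Hence $g$ is injective near $I$. Let $\sigma$ be the boundary of a
thin disk neighborhood of $I$. Then a component of $g^{-1}(\sigma)$ is mapped
with degree $1$ and also bounds a thin disk neighborhood of $I$, so it is
isotopic to $\sigma$ rel.\ $\post(g)$. Thus $\sigma$ is a Levy cycle, and $g$ is
obstructed.
\end{proof}

\end{document}
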